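\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}

\title{A formula for the Albanese morphism of a mixed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pignatelli's description of the Albanese morphism of a mixed surface, the minimal resolution of a quotient $(C\times C)/G$ by a finite group some of whose elements swap the factors. We write the morphism as $(x,y)\mapsto u(x)+u(y)$, where $u$ is an Abelian integral on $C$, and check its universal property by separating the variables. The Albanese variety, the degree of the morphism and its factorization through an \'etale cover of a symmetric square are all read from this formula.
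\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Catanese \cite{Ca00}, many surfaces of general type have been found by dividing a product of two curves by a finite group $G$. When some elements of $G$ swap the factors, the action and the resulting surface are called \emph{mixed}. Two classes of mixed surfaces have been explored systematically: the quasi-\'etale ones in \cite{Fr13,FP15} and the semi-isogenous ones in \cite{CF18}.

Their Albanese morphisms were first studied in special situations. For irregularity $1$ this was done in \cite{CP09} for free actions, and in \cite{FP15,CF18} for the two classes above. A family of irregularity $2$ was treated in \cite{PP17}. The general case is the main theorem of \cite{Pi20}, of which we state here a short form. We write $G^0\subset\Aut(C)$ for the subgroup of $G$ that preserves the factors; the definitions are recalled in Section \ref{sec:mixed}.

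\begin{theorem*}[Pignatelli]
Let $G$ be a minimal mixed action on $C\times C$, and assume that the minimal resolution $S$ of $(C\times C)/G$ is irregular. Let $K$ be the normal subgroup of $G$ generated by the elements of $G^0$ with a fixed point on $C$, the commutators of $G^0$, and the squares of the elements of $G\setminus G^0$.

There is an isogeny $\Alb(S)\to J(C/G^0)$ with kernel $G^0/K$. When $q(S)\geq 2$, the Albanese morphism of $S$ is generically finite of degree $|K|$ onto its image.
\end{theorem*}

The complete statement \cite[Theorem 4.3]{Pi20} also factors the Albanese morphism through a \emph{further quotient} $(C\times C)/G_K$, \'etale over $\Sym^2(C/G^0)$, and describes the Albanese fibres of the latter, including when $q(S)=1$. It is Theorem \ref{thm:main} below, and the purpose of this note is to prove it more simply.

The proof in \cite{Pi20}, the only one we know of, starts from the unknown variety $\Alb(S)$. A formula for $q(S)$ shows that it is isogenous to $J(C/G^0)$. The isogeny is pulled back to $\Sym^2(C/G^0)$, whose fundamental group is computed by Armstrong's theorem, and a lemma on Galois covers shows that the pull-back is a quotient of $C\times C$. This quotient is identified by classifying the groups between $G$ and $(G^0\times G^0)\rtimes\ZZ/2\ZZ$, deciding which of them are normal, and examining the elements with fixed points on $C\times C$.

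We need none of these steps, because we write the morphism down. The cover $C/K\to C/G^0$ is abelian and \'etale, so integration of the $1$-forms of $C/G^0$ gives a map $u$ from $C$ to an Abelian variety $A$ isogenous to $J(C/G^0)$. Put
\[
\alpha(x,y)=u(x)+u(y).
\]
The proof consists of two observations.
\begin{itemize}
\item[-] The group $(G^0\times G^0)\rtimes\ZZ/2\ZZ$ changes $\alpha$ only by translations, and $G_K$ is the stabilizer of $\alpha$. This gives at once that $G_K$ is normal, that the further quotient is \'etale over the symmetric square, and what its fibres over $A$ are (Section \ref{sec:further}).
\item[-] A $G$-invariant morphism from $C\times C$ to an Abelian variety has the form $f(x)+f(y)$ with $f(gx)=f(x)+\chi(g)$, and the conditions imposed on the constants $\chi(g)$ are exactly the relations defining $G^0/K$. This gives the universal property of $\alpha$ (Section \ref{sec:albanese}).
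\end{itemize}
The equality $q(S)=g(C/G^0)$ comes out as a consequence.

The groups $K$ and $G_K$ and the idea of viewing the further quotient as the pull-back of an isogeny are due to Pignatelli. The identity for squares in Lemma \ref{lem:K} and the coset count in Lemma \ref{lem:GK} also occur in \cite{Pi20}, although no result of that paper is assumed here. Lemma \ref{lem:u} is a form of the classical correspondence between abelian \'etale covers of a curve and isogenies onto its Jacobian (\cite[Chapter VI]{Se88}, \cite[Section 9]{Mi86b}); we include its proof. Our second observation is an integrated version of the usual computation of invariant $1$-forms (see \cite[Proposition 3.15]{Ca00} and \cite{CF18}), and its point is that the constants of integration detect $K$. The general plan of building a candidate and then showing that it is the Albanese morphism is followed, for hyperelliptic varieties, in \cite{BDN24}.

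\subsubsection*{Notation and conventions}
Varieties are complex, irreducible and projective, and curves are smooth. We fix a point $o\in C$. The quotients of $C$ and of $C\times C$ are pointed by the images of $o$ and of $(o,o)$, a resolution by any point over the base point, and an Abelian variety by its origin. A morphism is \emph{pointed} if it respects base points.

A pointed morphism $\alpha_W\colon W\to A$ to an Abelian variety is the \emph{Albanese morphism} of $W$ if every pointed morphism from $W$ to an Abelian variety $T$ equals $\psi\circ\alpha_W$ for a unique homomorphism $\psi\colon A\to T$. Then $A=\Alb(W)$, and $q(W)=\dim A$ if $W$ is smooth. For a pointed curve $B$ we denote by $\rho_d(B)\colon\Sym^d(B)\to J(B)$ the Abel--Jacobi map.

We use three textbook facts, in which $T$ is an Abelian variety.
\begin{itemize}
\item[(F1)] A rational map from a smooth variety to $T$ is a morphism \cite[Theorem 3.1]{Mi86a}.
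\item[(F2)] A pointed morphism $C\times C\to T$ has the form $f(x)+f'(y)$ for pointed morphisms $f,f'\colon C\to T$ \cite[Corollary 2.5]{Mi86a}.
\item[(F3)] The nonempty fibres of $\rho_2(B)$ are the complete linear systems of degree $2$ (Abel's theorem). Hence, by Riemann--Roch, every fibre is a $\PP^1$ if $g(B)=1$, and $\rho_2(B)$ is generically injective if $g(B)\geq2$.
\end{itemize}

\section{Mixed actions}\label{sec:mixed}

In this section we fix the setting and restate the definition of $K$ in additive terms. Let $C$ be a curve and let $\sigma(x,y)=(y,x)$ on $C\times C$.

\begin{definition}
A \emph{mixed action} is a finite subgroup $G\subset\Aut(C)^2\rtimes\langle\sigma\rangle$ in which $G^0:=G\cap\Aut(C)^2$ has index $2$. It is \emph{minimal} if both projections $G^0\to\Aut(C)$ are injective. The associated \emph{mixed surface} is the minimal resolution $r\colon S\to X:=(C\times C)/G$.
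\end{definition}

From now on $G$ is a minimal mixed action, and $G^0$ acts on $C$ through the first projection. Pick $\tau'\in G\setminus G^0$ and put $\tau=(\tau')^2$ and $\varphi(g)=\tau'g(\tau')^{-1}$ for $g\in G^0$. As in \cite[Proposition 3.16]{Ca00}, we choose coordinates in which
\begin{equation}\label{eq:action}
g(x,y)=(gx,\varphi(g)y),\qquad \tau'(x,y)=(y,\tau x).
\end{equation}
Indeed $\tau'(x,y)=(ay,bx)$ for some $a,b\in\Aut(C)$, and taking $ay$ as second coordinate we may assume $a=\Id$. Then \eqref{eq:action} follows by comparing first components in $\tau'g=\varphi(g)\tau'$ and in $(\tau')^2=\tau$.

By \eqref{eq:action}, $G$ is a subgroup of index $|G^0|$ of
\[
G^0(2):=(G^0\times G^0)\rtimes\langle\sigma\rangle\subset\Aut(C\times C),
\]
generated by the pairs $(g,\varphi(g))$ and by $\tau'=\sigma\circ(\tau,1)$. Setting $B:=C/G^0$, we have $(C\times C)/G^0(2)=\Sym^2(B)$.

\begin{definition}\label{def:K}
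Let $\Sigma=\{g\in G^0\mid gx=x\text{ for some }x\in C\}$, and let $K\subset G^0$ be the normal closure in $G$ of
\[
\Sigma\cup[G^0,G^0]\cup\{g^2\mid g\in G\setminus G^0\}.
\]
We write the abelian group $Q:=G^0/K$ additively, and denote by $\bar g\in Q$ the class of $g\in G^0$.
\end{definition}

\begin{lemma}\label{lem:K}
A homomorphism $\chi$ from $G^0$ to an abelian group vanishes on $K$ if and only if
\[
\chi(\Sigma)=0,\qquad\chi(\tau)=0,\qquad\chi\circ\varphi=-\chi.
\]
\end{lemma}

\begin{proof}
Since $(g\tau')^2=g\varphi(g)\tau$ for all $g\in G^0$, the last two conditions together say that $\chi$ kills the squares of the elements of $G\setminus G^0$. So the conditions are necessary. They are sufficient because $\ker\chi$ contains $[G^0,G^0]$ and, being $\varphi$-stable by the last condition, is normal in $G$.
\end{proof}

\section{An isogeny onto the Jacobian}\label{sec:isogeny}

Here we construct the Abelian variety that will turn out to be $\Alb(S)$.

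The group $Q$ acts freely on the curve $D:=C/K$: if $gx=kx$ with $k\in K$, then $k^{-1}g\in\Sigma\subset K$. So $p\colon D\to B$ is an \'etale Galois cover with group $Q$.

\begin{lemma}\label{lem:u}
There are an isogeny $\lambda\colon A\to J(B)$, an identification $\ker\lambda=Q$, and a pointed morphism $u\colon D\to A$ with $\lambda\circ u=\rho_1(B)\circ p$, such that:
\begin{itemize}
\item[(a)] $u(sx)=u(x)+s$ for all $s\in Q$ and $x\in D$;
\item[(b)] if $f\colon D\to T$ is a pointed morphism to an Abelian variety and $f(sx)-f(x)$ is independent of $x$ for each $s\in Q$, then $f=\psi\circ u$ for a unique homomorphism $\psi\colon A\to T$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $J(B)=V/\Lambda$, with $V=H^0(\Omega^1_B)^*$ and $\Lambda=H_1(B,\ZZ)$. For a path $c$ in $D$, let $I(c)\in V$ be the functional $\omega\mapsto\int_cp^*\omega$. As $Q$ is abelian, the monodromy of $p$ is a surjective homomorphism $\Lambda\to Q$. It sends $I(c)$ to $s$ when $c$ goes from $o$ to $so$, and its kernel is
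\[
\Lambda'=\{I(c)\mid c\text{ is a loop in }D\text{ based at }o\}.
\]
Let $A=V/\Lambda'$ and let $\lambda$ be the projection, so that $\ker\lambda=\Lambda/\Lambda'=Q$. Define $u(x)$ as the class of $I(c)$ for any path $c$ from $o$ to $x$. This map lifts $\rho_1(B)\circ p$. A path from $o$ to $so$ followed by $sc$ ends at $sx$, and $I(sc)=I(c)$, which proves (a).

For (b), write $T=U/L$ with $U$ a vector space and $L$ a lattice. The $U$-valued holomorphic $1$-form $df$ is $Q$-invariant, so $df=p^*\eta$ for a unique $\eta\in H^0(\Omega^1_B)\otimes U=\Hom(V,U)$. Thus $\eta(I(c))=\int_cdf$ for every path $c$. Taking loops we get $\eta(\Lambda')\subset L$, so $\eta$ induces a homomorphism $\psi\colon A\to T$. Taking paths from $o$ to $x$ we get $\psi(u(x))=f(x)$. Conversely, differentiating $f=\psi\circ u$ shows that any such $\psi$ is induced by $\eta$.
\end{proof}

\section{The further quotient}\label{sec:further}

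In this section we define our candidate for the Albanese morphism and find its fibres. We regard $u$ as a morphism on $C$, so that $u(gx)=u(x)+\bar g$ for $g\in G^0$, and we set
\[
\alpha\colon C\times C\to A,\qquad\alpha(x,y)=u(x)+u(y).
\]
Then
\begin{equation}\label{eq:equivariance}
\alpha(\gamma z)=\alpha(z)+\delta(\gamma)\qquad\text{for all }\gamma\in G^0(2),\ z\in C\times C,
\end{equation}
where $\delta\colon G^0(2)\to Q$ is the surjective homomorphism given by $\delta(g,h)=\bar g+\bar h$ and $\delta(\sigma)=0$.

\begin{definition}[\cite{Pi20}]\label{def:GK}
Let $G_K=\langle G,K\times\{1\}\rangle\subset G^0(2)$. The \emph{further quotient} is $Y:=(C\times C)/G_K$. It comes with natural finite morphisms
\[
X\xrightarrow{\ \pi_K\ }Y\xrightarrow{\ \rho_K\ }\Sym^2(B).
\]
\end{definition}

\begin{lemma}\label{lem:GK}
We have $G_K=\ker\delta$ and $\deg\pi_K=[G_K:G]=|K|$.
\end{lemma}

\begin{proof}
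By Lemma \ref{lem:K} applied to $g\mapsto\bar g$, the homomorphism $\delta$ kills the generators $(g,\varphi(g))$ and $\sigma\circ(\tau,1)$ of $G$. The subgroup $G^0\times\{1\}$ meets $G$ trivially and has order $[G^0(2):G]$, so $G^0(2)$ is the disjoint union of the cosets $(g,1)G$ for $g\in G^0$. On such a coset $\delta$ takes the value $\bar g$. Hence $\ker\delta$ is the union of the $|K|$ cosets with $g\in K$, and both claims follow.
\end{proof}

\begin{proposition}\label{prop:square}
The morphism $\rho_K$ is an \'etale Galois cover with group $Q$, and $\alpha$ descends to a morphism $\alpha_Y\colon Y\to A$ with $\lambda\circ\alpha_Y=\rho_2(B)\circ\rho_K$. For every $a\in A$, the fibre $\alpha_Y^{-1}(a)$ is mapped by $\rho_K$ isomorphically onto $\rho_2(B)^{-1}(\lambda(a))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:GK}, the group $Q=G^0(2)/G_K$ acts on $Y$ with quotient map $\rho_K$. By \eqref{eq:equivariance}, $\alpha$ descends to a $Q$-equivariant morphism $\alpha_Y$, where $Q$ acts on $A$ by translations. Since the action on $A$ is free, so is the action on $Y$, and $\rho_K$ is \'etale.

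The equality $\lambda\circ\alpha_Y=\rho_2(B)\circ\rho_K$ follows from $\lambda\circ u=\rho_1(B)\circ p$. The resulting map $Y\to\Sym^2(B)\times_{J(B)}A$ is a morphism of principal $Q$-bundles over $\Sym^2(B)$. It is therefore an isomorphism, which gives the claim on the fibres.
\end{proof}

\section{The Albanese morphism}\label{sec:albanese}

It remains to show that $\alpha$ is universal.

\begin{proposition}\label{prop:universal}
Every $G$-invariant pointed morphism $F$ from $C\times C$ to an Abelian variety $T$ equals $\psi\circ\alpha$ for a unique homomorphism $\psi\colon A\to T$.
\end{proposition}

\begin{proof}
By (F2), $F(x,y)=f(x)+f'(y)$ with $f(o)=f'(o)=0$. By \eqref{eq:action}, invariance under $g\in G^0$ and under $\tau'$ reads
\begin{align}
f(gx)-f(x)&=f'(y)-f'(\varphi(g)y),\label{eq:g}\\
f'(\tau x)-f(x)&=f'(y)-f(y).\label{eq:tau}
\end{align}
In each equation the left side depends only on $x$ and the right side only on $y$, so both sides are constant.

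Call $\chi(g)$ the constant in \eqref{eq:g}, so that $f(gx)=f(x)+\chi(g)$. This identity shows that $\chi\colon G^0\to T$ is a homomorphism and, on taking for $x$ a fixed point, that $\chi(\Sigma)=0$. The constant in \eqref{eq:tau} is $0$, as we see at $y=o$. Hence $f'=f$ and $\chi(\tau)=0$, and \eqref{eq:g} becomes $\chi(g)=-\chi(\varphi(g))$.

By Lemma \ref{lem:K}, $\chi(K)=0$. So $f$ descends to $D=C/K$, and by Lemma \ref{lem:u}(b) there is a unique $\psi$ with $f=\psi\circ u$. Since $F(x,y)=f(x)+f(y)$ and $f$, $u$ are pointed, this equality is equivalent to $F=\psi\circ\alpha$.
\end{proof}

We can now prove \cite[Theorem 4.3]{Pi20} in full.

\begin{theorem}\label{thm:main}
Let $G$ be a minimal mixed action on $C\times C$ whose mixed surface $r\colon S\to X=(C\times C)/G$ is irregular. Let $K$ and $Y=(C\times C)/G_K$ be as in Definitions \ref{def:K} and \ref{def:GK}, and put $\alpha_X=\alpha_Y\circ\pi_K$ and $\alpha_S=\alpha_X\circ r$. Then the diagram
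\[
\xymatrix{
S\ar[r]^{r}\ar[d]^{\alpha_S}&X\ar[r]^{\pi_K}\ar[d]^{\alpha_X}&Y\ar[r]^-{\rho_K}\ar[d]^{\alpha_Y}&\Sym^2(C/G^0)\ar[d]^{\rho_2(C/G^0)}\\
A\ar@{=}[r]&A\ar@{=}[r]&A\ar[r]^-{\lambda}&J(C/G^0)
}
\]
commutes and has the following properties.
\begin{enumerate}
\item Each vertical arrow is the Albanese morphism of its source. In particular $\Alb(S)=\Alb(X)=\Alb(Y)=A$, $\lambda=\Alb(\rho_K)$ and $q(S)=g(C/G^0)$.
\item The map $\lambda$ is an isogeny with kernel $G^0/K$. Both $\lambda$ and $\rho_K$ are \'etale Galois covers with group $G^0/K$.
\item If $q(S)=1$, every fibre of $\alpha_Y$ is a $\PP^1$.
\item If $q(S)\geq2$, then $\alpha_Y$ is generically injective, $S$ has maximal Albanese dimension, and $\alpha_S$ has degree $|K|$ onto its image.
\end{enumerate}
\end{theorem}

\begin{proof}
Commutativity and (2) are contained in Lemma \ref{lem:u} and Proposition \ref{prop:square}.

A pointed morphism from $X$ or from $Y$ to an Abelian variety $T$ pulls back to a $G$-invariant one on $C\times C$. So $\alpha_X$ and $\alpha_Y$ are Albanese morphisms by Proposition \ref{prop:universal}. A morphism $S\to T$ induces a $G$-invariant rational map on $C\times C$, which is a morphism by (F1) and hence descends to $X$. Thus every morphism $S\to T$ factors through $r$, and $\alpha_S$ is an Albanese morphism. So is $\rho_2(B)$, since it is the map $\alpha_X$ for the action of $\langle\sigma\rangle$ on $B\times B$. This proves (1).

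As $q(S)=g(B)$, Proposition \ref{prop:square} and (F3) give (3) and the first claim of (4). The rest of (4) follows because $r$ is birational and $\pi_K$ is finite of degree $|K|$ by Lemma \ref{lem:GK}.
\end{proof}

\begin{remark}
Lemma \ref{lem:GK} also recovers the two other descriptions of $G_K$ and $Y$ in \cite{Pi20}. First, a group between $G$ and $G^0(2)$ is a union of cosets $(g,1)G$, so $G_K$ is the only such group that meets $G^0\times\{1\}$ in $K\times\{1\}$. Second, $G_K=\ker\delta$ contains $K\times K$, and $G_K/(K\times K)=\{(s,-s)\mid s\in Q\}\rtimes\langle\sigma\rangle$. So $Y$ is the quotient of $D\times D$ by the generalized dihedral group of $Q$, a \emph{dihedral surface} in the terminology of that paper.
\end{remark}

\end{document}
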